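# Sharp conditions for the null-controllability of the heat equation in domains which shrink at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on the interior null-controllability of the Dirichlet heat equation in unbounded Euclidean domains. First, on a slowly shrinking rod, we determine the minimal control time of every measurable set up to a dimensional factor. This gives a converse to the geometric necessary condition of Miller. Second, on a shrinking rod with an arbitrary monotone radius $R$, a bounded set of positive measure controls the equation if and only if $R$ is integrable. Third, in any domain, null-controllability from a relatively compact set forces the heat kernel to be dominated by the ground state. The positive results rest on a local lemma whose constants are uniform in the ratio of the length of the rod to its width.

## 1. Introduction.

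### 1.1. The problem.

Let $M$ be a connected open subset of $\mathbb R^n$, $n\ge2$. Let $\Delta$ be its Dirichlet Laplacian, with form domain $H^1_0(M)$, and let $\Omega\subset M$ be measurable. Functions are real valued and extended by zero outside $M$. We write $\|\cdot\|_E$ for the norm of $L^2(E)$, and omit $E$ when $E=M$.

The equation
$$\partial_t v-\Delta v=\mathbf 1_\Omega\, g,\qquad v(0)=v_0\in L^2(M),\tag{1.1}$$
is *null-controllable* in time $T$ if each $v_0$ is steered to $v(T)=0$ by some $g\in L^2((0,T)\times M)$. By duality, this means that all *solutions* $u(t)=e^{t\Delta}u_0$, $u_0\in L^2(M)$, satisfy
$$\|u(T)\|\le C_{T,\Omega}\,\|u\|_{(0,T)\times\Omega}.\tag{1.2}$$
The best constant $C_{T,\Omega}$ is the *cost*. The infimum of such times $T$ is denoted by $T_\Omega\in[0,\infty]$.

On a smooth bounded domain, $T_\Omega=0$ whenever $|\Omega|>0$ (cf. [LR, FI] for open sets and [AEWZ] for measurable sets). For unbounded domains, Miller [M1, th. 1.11] proved that null-controllability from an open set in some time $T<\bar T$ implies
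$$\int_\Omega e^{-d(x,y)^2/(2\bar T)}dx\ \ge\ c\,\exp\Big(-\frac{c_n\bar T}{\min\{d_\partial(y),\,\pi^2n\bar T/4\}^2}\Big),\qquad y\in M.\tag{1.3}$$
Here $d$ is the inner distance of $M$, $d_\partial$ is the distance to $\partial M$, $c_n$ is a dimensional constant, and $c>0$ is independent of $y$. He proposed this as a step towards a necessary and sufficient condition. He also deduced that a rod of radius $R(z)$ with $zR(z)\to\infty$ cannot be controlled from a bounded set [M1, rk. 3.2].

The characterizations found since then are in terms of *thickness*: $\Omega$ should fill a fixed proportion of every ball of some fixed radius. Thickness is necessary and sufficient in $\mathbb R^n$ [EV, WWZZ], in straight strips [E], and on manifolds of bounded curvature [DR, DLR]. Sufficient conditions in some other unbounded domains are given in [GT]. Control regions of finite measure are known to suffice in weighted spaces [CMV] and under a confining potential [DSV].

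These characterizations do not cover a Dirichlet boundary that closes in at infinity, which is the situation where the right side of (1.3) matters. We treat this situation on Miller's shrinking rods, where thickness is no longer the right condition.

### 1.2. Elementary examples.

Write $x=(x',z)\in\mathbb R^{n-1}\times\mathbb R$. Power profiles already show the new phenomena.

**Theorem 1.1.** *Let $M=\{|x'|<(1+|z|)^{-\alpha}\}$ with $\alpha>0$.*

*i) If $\alpha>1$, then $T_\Omega=0$ for every $\Omega$ of positive measure. If $\Omega$ is also bounded, then, as $T\to0$, $\log C_{T,\Omega}$ lies between two positive multiples of $T^{-(\alpha+1)/(\alpha-1)}$.*

*ii) If $\alpha\le1$, then $T_\Omega=\infty$ for every bounded $\Omega$. A measurable set has $T_\Omega=0$ if and only if, for each $\varepsilon>0$ and all sufficiently large $|y|$,*
$$\big|\Omega\cap\{|z-y|<\varepsilon|y|^\alpha\}\big|\ge\exp(-\varepsilon|y|^{2\alpha}).$$

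*iii) Let $\alpha<1$, $p>0$ and $\Omega=M\cap\{|x'|<e^{-|z|^p}\}$. Then $T_\Omega=0$ if $p<2\alpha$, $\;0<T_\Omega<\infty$ if $p=2\alpha$, and $T_\Omega=\infty$ if $p>2\alpha$.*

To our knowledge, i) is the first example of an unbounded Euclidean domain controlled from a bounded set, and iii) is the first example of a finite positive minimal time for (1.1). Such times are familiar for degenerate equations [BCG]. When $\alpha(n-1)\le1$, the domain in iii) has infinite volume while $\Omega$ has finite volume.

### 1.3. Main results.

**Definition 1.2.** A *shrinking rod* is a domain $M=\{|x'|<R(z)\}$, where $R:\mathbb R\to(0,\infty)$ is continuous, even, non-increasing on $[0,\infty)$, and tends to $0$ at infinity. Its *shrinking rate* $\kappa\in[0,\infty]$ is the limit, as $Z\to\infty$, of the Lipschitz constant of $1/R$ on $[Z,\infty)$.

The *sparseness* $L_\Omega\in[0,\infty]$ of $\Omega\subset M$ is the infimum of the numbers $L>0$ such that
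$$\Big|\Omega\cap\Big\{|z-y|<\frac L{R(y)}\Big\}\Big|\ \ge\ \exp\Big(-\frac L{R(y)^2}\Big)\quad\text{for all sufficiently large }|y|.\tag{1.4}$$

**Theorem 1.3.** *There is a constant $C_n$, depending only on $n$, such that every measurable subset $\Omega$ of a shrinking rod satisfies $L_\Omega\le C_nT_\Omega$. Conversely, if $\kappa$ and $L_\Omega$ are finite and $C_n\kappa L_\Omega<1$, then $T_\Omega\le C_nL_\Omega$. In particular:*

*i) if $\kappa=0$, then $C_n^{-1}L_\Omega\le T_\Omega\le C_nL_\Omega$ for every measurable $\Omega$;*

*ii) if $\kappa<\infty$, then (1.1) is null-controllable in every time if and only if $L_\Omega=0$.*

The next theorem needs no assumption on $\kappa$.

**Theorem 1.4.** *For a shrinking rod, the following are equivalent:*

*i) equation (1.1) is null-controllable in some time from some bounded set;*

*ii) it is null-controllable in every time from every set of positive measure;*

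*iii) $\int_0^\infty R(z)\,dz<\infty$.*

The necessity of iii) comes from a condition valid in all domains. Let $K(t,x,y)$ be the Dirichlet heat kernel of $M$.

**Theorem 1.5.** *Let $M\subset\mathbb R^n$ be any connected open set. Assume that (1.1) is null-controllable in time $T$ from a relatively compact subset of $M$. Then $-\Delta$ has discrete spectrum. If $e_1>0$ is its ground state, then for each $\bar T>T$ there is $C$ such that*
$$K(2\bar T,x,y)\le C\,e_1(x)\,e_1(y),\qquad x,y\in M.$$

This conclusion is the *intrinsic ultracontractivity* of Davies and Simon [DS] at time $2\bar T$. Geometric tests for it, closely related to th. 1.4 iii), are in [BD, A].

**Remark 1.6.** When $\kappa=0$, th. 1.3 shows that Miller's condition (1.3) at time $\bar T$ is *sufficient* for null-controllability in time $C\bar T$, with $C=C(n)$ (cf. sect. 3.1). On other rods, (1.3) may hold for every $\bar T$ although $T_\Omega=\infty$ (cf. rk. 3.2).

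**Remark 1.7.** We do not obtain a characterization in every domain. Even among shrinking rods, we have no criterion for unbounded $\Omega$ when $\kappa=\infty$ and $\int R=\infty$.

## 2. A local lemma on long thin rods.

In this section we prove the positive parts of th. 1.3 and th. 1.4. Smallness is propagated from a measurable set to a slab whose thickness is the radius of the rod, and then to a much longer piece of the rod. Unless stated otherwise, $c$ and $C$ depend only on $n$.

### 2.1. Setting.

Let $M$ be a shrinking rod. Poincaré's inequality on transversal segments gives $2\|f/R\|^2\le\|\nabla f\|^2$ for $f\in H_0^1(M)$. For a solution $u$ and a bounded Lipschitz function $\psi(t,x)$,
$$\tfrac12\tfrac d{dt}\|e^\psi u\|^2=\int(\psi_t+|\nabla\psi|^2)e^{2\psi}u^2-\|\nabla(e^\psi u)\|^2 .$$
This yields the usual Davies–Gaffney principle:
$$\psi_t+|\nabla\psi|^2\le2R^{-2}\quad\Longrightarrow\quad\|e^{\psi(t)}u(t)\|\text{ is non-increasing.}\tag{2.1}$$
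The unbounded weights used below are reached by truncating their spatial factor. In particular, for a $1$-Lipschitz function $d(x)\ge0$ and $a,s>0$,
$$\|e^{-d^2/a}u(t+s)\|\le\|e^{-d^2/(a+4s)}u(t)\|.\tag{2.2}$$

Let $V$ be open and convex. We say that an open set $D$ is *star-shaped about $p$ in $V$* if $[p,x]\cap V\subset D$ for all $x\in D\cap V$. We use two instances.

**(a)** By monotonicity, $M$ is star-shaped about $0$ in $\mathbb R^n$, and about $(0,\mp\ell)$ in $\{\pm z>0\}$ for every $\ell>0$.

**(b)** Let $p=(p',z_p)$. If $R$ is $\varepsilon$-Lipschitz on $|z-z_p|<\rho$ and $R(z_p)-|p'|\ge2\varepsilon\rho$, then $M$ is star-shaped about $p$ in $\{|z-z_p|<\rho\}$. Indeed, for $x\in M$ in this slab and $0<s\le1$,
$$|(1-s)p'+sx'|<(1-s)(R(z_p)-2\varepsilon\rho)+sR(z)\le R((1-s)z_p+sz).$$

Rellich's identity survives as an inequality without boundary regularity. Let $D$ be star-shaped about $p$ in $V$, and let $X=\theta(x)(x-p)$ with $0\le\theta\in C_c^\infty(V)$. If $v\in H^1_0(D)$ and $\Delta v\in L^2(D)$, then
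$$2\int_D\Delta v\;X\cdot\nabla v\ \ge\ \int_D\big(\operatorname{div}X\,|\nabla v|^2-2\nabla v\cdot DX\,\nabla v\big).\tag{2.3}$$
To see this, let $\Psi_h$ be the flow of $X$. For $h>0$ we have $\Psi_{-h}(D)\subset D$, so $v_h=v\circ\Psi_h\in H_0^1(D)$. Therefore
$$\|\nabla v_h\|_D^2-\|\nabla v\|_D^2\ge-2\int_D\Delta v\,(v_h-v).$$
Change variables on the left, divide by $h$ and let $h\to0$.

Now let $D\subset\mathbb R^{n+1}$ be connected and star-shaped about $p\in D$ in $B(p,\rho_0)$. Let $U\ne0$ be harmonic in $D$, with $\chi U\in H_0^1(D)$ for all $\chi\in C_c^\infty(\mathbb R^{n+1})$. Then
$$t\mapsto\log\|U\|_{B(p,e^t)}\quad\text{is convex for }e^t<\rho_0.\tag{2.4}$$
For Lipschitz domains this is in [KN] and [AEWZ], and the proof only needs (2.3). Indeed, put $I=\int_{B(p,\rho)}|\nabla U|^2$ and $H=\int_{\partial B(p,\rho)}U^2$. For almost every $\rho$,
$$I=\int_{\partial B}UU_\rho,\qquad H'=\frac n\rho H+2I,\qquad I'\ge\frac{n-1}\rho I+2\int_{\partial B}U_\rho^2 .$$
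The inequality is (2.3) with radial $\theta$ tending to $\mathbf 1_{B(p,\rho)}$. By Cauchy–Schwarz, Almgren's frequency $\rho I/H$ is non-decreasing, so $H(e^t)$ is log-convex. Hence so is $\|U\|^2_{B(p,e^t)}=\int_0^1e^tH(se^t)\,ds$.

### 2.2. From a measurable set to a slab.

Let $B_\rho$ be the ball of radius $\rho$ centered at $0$ in $\mathbb R^n_x\times\mathbb R_s$. The following Remez inequality is of a standard type.

**Lemma 2.1.** *There is $k=k(n)\ge4$ with the following property. Let $U$ be harmonic in $B_k$ and even in $s$, with $\|U\|_{B_k}\le e^N\|U\|_{B_1}$ and $N\ge1$. If $F\subset\{x\in\mathbb R^n:|x|<1\}$ has positive measure, then*
$$\|U\|_{B_1}\le(C/|F|)^{CN}\|U(\cdot,0)\|_F .$$

*Proof.* Normalize $\|U\|_{B_1}=1$ and put $f=U(\cdot,0)$. Since $\partial_sU(\cdot,0)=0$, the classical Hölder stability of the Cauchy problem (cf. [ARRV]) gives
$$\|U\|_{B_1}\le C\big(\sup_{|x|<1}|f|\big)^\vartheta\|U\|_{B_4}^{1-\vartheta},\qquad\vartheta=\vartheta(n)\in(0,1).$$
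So $|f(x_0)|\ge e^{-CN}$ at some $|x_0|<1$.

On at least half of $F$ we have $|f|\le(2/|F|)^{1/2}\|f\|_F$. By polar coordinates, some ray from $x_0$, with unit direction $\xi$, meets this half in a set of length at least $c|F|$. For $k$ large, Poisson's formula extends $\phi(\zeta)=f(x_0+2\zeta\xi)/f(x_0)$ holomorphically to $|\zeta|<5$, with $|\phi|\le e^{CN}$.

Kovrijkine's lemma [Ko, lem. 1] states that a function $\phi$ holomorphic in this disk, with $|\phi(0)|\ge1$, satisfies
$$\sup_{[0,1]}|\phi|\le(C/|S|)^{\log_2\max_{|\zeta|\le4}|\phi|}\sup_S|\phi|$$
for each $S\subset[0,1]$ of positive measure. Applying it to the set found on the ray proves the lemma. ∎

For $E\subset M\cap\{|z-z_0|<r\}$, we consider the following estimate, required for all solutions, all $N\ge1$ and all $t\ge r^2/(16N)$:
$$\|u(t)\|_{|z-z_0|<r}\le e^{\Theta N}\|u(t)\|_E+e^{-N}\Big\|e^{-N(z-z_0)^2/r^2}u\Big(t-\frac{r^2}{16N}\Big)\Big\|.\tag{2.5}$$

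**Lemma 2.2.** *i) If $z_0=0$, $r\ge R(0)$ and $|E|>0$, then (2.5) holds for some $\Theta=\Theta(M,r,E)$.*

*ii) There is $m_0=m_0(n)$ such that (2.5) holds with $\Theta=Cm$ whenever $m\ge m_0$, $r=R(z_0)$, $|E|\ge e^{-m}r^n$, and $R$ is $1/m$-Lipschitz on $|z-z_0|<70r$.*

*Proof.* Translate and dilate so that $z_0=0$ and $r=1$. In both cases $M\cap\{|z|<1\}\subset\{|x|<2\}$. Put $\sigma=1/(16N)$ and $f=u(t-\sigma)$, and assume $f\neq0$. As in [LR], we add a variable:
$$U(\cdot,s)=\cosh(s\sqrt{-\Delta})e^{\sigma\Delta}f=\frac1{\sqrt{4\pi\sigma}}\int_{\mathbb R}e^{-(q-is)^2/(4\sigma)}\cos(q\sqrt{-\Delta})f\,dq .$$
This function is harmonic in $D=M\times\mathbb R$, satisfies the Dirichlet condition, is even in $s$, and equals $u(t)$ at $s=0$. Finite speed of propagation for the wave equation gives
$$\|\cos(q\sqrt{-\Delta})f\|_{|z|<30}\le\|f\|_{|z|<30+|q|}\le e^{1800N+2Nq^2}\|e^{-Nz^2}f\|.$$
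Since $1/(4\sigma)=4N$, this proves the first of the two bounds
$$\|U\|_{B_{30}}\le e^{CN}\|e^{-Nz^2}f\|,\qquad\|u(t)\|_{|z|<1}\le C\|U\|_{B_5}.\tag{2.6}$$
The second follows from the trace and Caccioppoli inequalities.

Let $\mathcal N=1+\log(\|U\|_{B_{30}}/\|U\|_{B_5})$. It is enough to prove
$$\|U\|_{B_5}\le e^{\Theta'\mathcal N}\|u(t)\|_E,\tag{2.7}$$
with $\Theta'=Cm$ in case ii). Indeed, fix a large $C'=C'(n)$. If $\mathcal N\ge C'N$, then (2.6) bounds the left side of (2.5) by its last term. Otherwise (2.6) and (2.7) bound it by $Ce^{C'\Theta'N}\|u(t)\|_E$.

*Case i).* Here constants may depend on $M$, $r$ and $E$. Take a density point $x\in E$. Choose $\rho$ so small that the $k\rho$-neighborhood of $[0,x]$ lies in $D\cap B_5$. By (a) and (2.4), $\|U\|_{B_\rho}\ge e^{-C\mathcal N}\|U\|_{B_{30}}$. Using (2.4) with radii $\rho,2\rho,4\rho$ at finitely many points of $[0,x]$, we get a lower bound of the same form on $B(x,\rho)$. Lemma 2.1 then gives (2.7).

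*Case ii).* We move centers slightly inwards to gain star-shapedness, a device also used in [LMNN]. Fix $x=(x',z)\in M$ with $|z|<1$, and put $h(j)=\log\|U\|_{B(x,e^j)}$. For an integer $j\le2$, let $\rho=e^{j+2}$ and $p=((1-4\rho/m)x',z)$. Then $R(z)-|p'|\ge2\rho/m$ and $|p-x|\le8\rho/m$.

By (b) and (2.4), $\tilde h(t)=\log\|U\|_{B(p,e^t)}$ is convex for $t<j+2$. Moreover $\tilde h(i-\delta)\le h(i)\le\tilde h(i+\delta)$ for $|i-j|\le1$, where $\delta=C/m$. Comparing the slopes of $\tilde h$ on the two sides of $j+\delta$ gives
$$h(j)-h(j-1)\le\frac{1+2\delta}{1-2\delta}\,\big(h(j+1)-h(j)\big).$$
We have $h(3)-h(2)\le\mathcal N$, and a product of $O(m)$ such factors is bounded. Hence
$$h(j+1)-h(j)\le C\mathcal N\qquad(-3m\le j\le2).\tag{2.8}$$

Now take $\rho_*=e^{-\lceil2m\rceil}$. The points of the slab within $k\rho_*$ of $\partial M$ have measure at most $Ce^{-2m}\le|E|/2$. Cover the rest of $E$ by $C\rho_*^{-n}$ balls of radius $\rho_*$ centered in it. One of them, with center $x$, meets $E$ in measure at least $ce^{-m}\rho_*^n$. By (2.8) and lem. 2.1,
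$$\|U\|_{B_5}\le e^{Cm\mathcal N}\|U\|_{B(x,\rho_*)}\le e^{C''m\mathcal N}\|u(t)\|_E,$$
which is (2.7). ∎

### 2.3. From a slab to a long rod.

We need a Carleman estimate. The second term in the weight $\Phi$ below adds convexity at the scale of the slab. It prevents a loss of a logarithm of the ratio of length to width.

**Lemma 2.3.** *Let $0<r\le1/100$, $\tau>0$, $\varrho=|x-p|$, and*
$$\Phi(\varrho)=\frac1\varrho+re^{-(\varrho-1)/r},\qquad g(t)=16\Big(\frac{2t}\tau-1\Big)^2,\qquad\varphi=\beta\,(\Phi(\varrho)-g(t)).$$
*Assume that $M$ is star-shaped about $p$ in $V\subset\{1<\varrho<7\}$. Let $w=\chi u$, where $u$ is a solution and $\chi\in C_c^\infty((0,\tau)\times V)$. If $\beta\ge C(1/r+1/\tau)$, then, integrating over $(0,\tau)\times M$,*
$$\beta^3\iint\Phi''e^{2\varphi}w^2\le C\iint e^{2\varphi}|(\partial_t-\Delta)w|^2 .$$

*Proof.* Put $\mu=-\Phi'/\varrho$. For $1<\varrho<7$ we have
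$$c\le\mu\le|\Phi'|\le2,\qquad\Phi''\ge2\mu,\qquad\nabla^2\Phi\ge-\mu\,\mathrm{Id},\qquad|\Delta^2\Phi|+|\Delta\mu|\le Cr^{-2}\Phi''.$$
Let $v=e^\varphi w$. Then $e^\varphi(\partial_t-\Delta)w=Sv+Av$, where
$$S=-\Delta-|\nabla\varphi|^2-\varphi_t,\qquad A=\partial_t+2\nabla\varphi\cdot\nabla+\Delta\varphi .$$
Apply (2.3) with $X=-\nabla\varphi=\beta\mu\,(x-p)$ near the support of $v$, and integrate the other terms by parts. This gives
$$(Sv,Av)\ge\iint-2\beta\mu|\nabla v|^2+\big(2\beta^3\Phi'^2\Phi''+\tfrac12\varphi_{tt}-\tfrac12\Delta^2\varphi\big)v^2,$$
$$(Sv,2\beta\mu v)=\iint2\beta\mu|\nabla v|^2-\big(2\beta^3\Phi'^2\mu+2\beta\mu\varphi_t+\beta\Delta\mu\big)v^2 .$$
The sum is at least
$$\iint\big(\beta^3\Phi'^2\Phi''-C\beta r^{-2}\Phi''-C\beta\tau^{-2}-C\beta^2\tau^{-1}\big)v^2 ,$$
and at most $2\iint|Sv+Av|^2+C\beta^2\iint v^2$. By the assumption on $\beta$, the term in $\beta^3$ absorbs all the other terms in $v^2$. ∎

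Here is the local lemma. Its constant does not deteriorate as $\ell/r\to\infty$, and $\Theta$ may be as large as $\ell/r$ at no essential cost.

**Lemma 2.4.** *Let $0<r\le\ell/100$ and assume (2.5). Assume also that $R\le2r$ on $|z-z_0|<5\ell$, and that $M$ is star-shaped about $(0,z_0\mp\ell)$ in $\{0<\pm(z-z_0)<5\ell\}$. There is $C_0=C_0(n)$ such that, for all solutions, all $\tau>0$ and all $b\ge\max\{\ell/r,\ell^2/\tau\}$,*
$$\|u(\tau)\|_{|z-z_0|\le\ell/2}\le\ell^{-1}e^{C_0(1+\Theta r/\ell)b}\|u\|_{(0,\tau)\times E}+2e^{-b}\big\|e^{-(z-z_0)^2/(5\tau)}u(0)\big\|.$$

*Proof.* By scaling, take $z_0=0$ and $\ell=1$. It suffices to treat $\tau=1/(50b)$, with the last norm replaced by $\mathcal E=\|e^{-bz^2}u(0)\|$. The general case follows by using this on $[\tau-1/(50b),\tau]$ and then applying (2.2), since $1/b+4\tau\le5\tau$.

Put $\mathcal O=\|u\|_{(0,\tau)\times E}$. By (2.2),
$$\|e^{-2bz^2}u(t)\|\le\mathcal E\qquad(0\le t\le\tau).\tag{2.9}$$
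Let $\beta=\nu b$, where $\nu=\nu(n)$ will be large. The constants $C$ below are independent of $\nu$. Note that $\beta r\ge\nu$ and $\beta\tau=\nu/50$.

Define $\varphi$ as in lem. 2.3 with $\varrho=(|x'|^2+(1+|z|)^2)^{1/2}$, which is the distance to $(0,\mp1)$ when $\pm z>0$. Put $\omega=(r+e^{-|z|/r})^{1/2}$. In $M\cap\{|z|<5\}$ we have $|z|\le\varrho-1\le|z|+2r^2$, and therefore
$$1-2|z|\le\Phi\le1+r,\qquad r\Phi''\ge c\,\omega^2 .$$
Let $I_a=\{t:|2t/\tau-1|<a\}$ and $Q=I_{1/4}\times\{|z|<3\}$. Outside $Q$ we have $\varphi\le\beta/3$. Set
$$J=\|\omega e^\varphi u\|_Q,\qquad J_0=\|e^\varphi u\|_{I_{3/4}\times\{|z|<r\}}.$$

*Step 1: bounding $J$ by $J_0$.* Apply lem. 2.3 to $\chi_1(t)\chi_2(\pm z)u$ in $V=\{0<\pm z<5,\ |x'|<3r\}$. A further cutoff in $x'$ has no effect on $M$. Here $\chi_1$ equals $1$ on $I_{1/4}$ and is supported in $I_{1/2}$, while $\chi_2$ equals $1$ on $[r/2,3]$ and is supported in $[r/4,4]$, with the natural bounds on derivatives.

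The gradients in the commutator are estimated by Caccioppoli's inequality
$$\iint\xi^2|\nabla u|^2\le C\iint(|\nabla\xi|^2+|\xi\xi_t|)u^2,$$
valid for compactly supported Lipschitz $\xi$. Taking for $\xi$ a cutoff times $e^\varphi$, we see that the terms with derivatives of $\chi_2$ on $[r/4,r/2]$ have weighted norm at most $C\beta r^{-1}J_0$. The other terms are supported outside $Q$. By (2.9) and Caccioppoli's inequality with a plain cutoff in $|z|<5$, their weighted norm is at most $C\beta e^{\beta/3+50b}\mathcal E$.

Lemma 2.3 multiplies these bounds by $C(r/\beta^3)^{1/2}$. Adding the part of $Q$ where $|z|<r/2$, we obtain
$$J\le CJ_0+Ce^{\beta/3+50b}\mathcal E.\tag{2.10}$$

*Step 2: bounding $J_0$.* Apply (2.5) at each $t\in I_{3/4}$ with $N=20\beta r$. The earlier time $t'=t-r/(320\beta)$ lies in $(0,\tau)$, and $\beta|g(t)-g(t')|\le\beta r$. Hence
$$J_0\le e^{2\beta+\Theta N}\mathcal O+e^{2\beta r-N}\big\|e^{\beta(1-g)-Nz^2/r^2}u\big\|_{(0,\tau)\times M}.$$
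On $Q$, the last weight is at most $e^{N/4}\omega e^\varphi$. This follows from $\beta(1-g)\le\varphi+2\beta|z|$ and $Nz^2/r^2\ge20\beta|z|-N/4$. Outside $Q$, either $g\ge1$ or $|z|\ge3$, so the weight is at most $e^{-2bz^2}$. Thus
$$J_0\le e^{(2+20\Theta r)\beta}\mathcal O+e^{-13\beta r}(J+\mathcal E).$$
For large $\nu$ we can insert this in (2.10) and absorb $J$:
$$J\le Ce^{(2+20\Theta r)\beta}\mathcal O+Ce^{\beta/3+50b}\mathcal E .$$

*Step 3: reaching the final time.* On $I_{1/20}\times\{|z|<1\}$ we have $\varphi\ge2\beta/5$ and $\omega^2\ge r$. Also $(r\tau)^{-1/2}\le\beta$. So, once $\nu$ is fixed large enough, some $t\in I_{1/20}$ satisfies
$$\|u(t)\|_{|z|<1}\le C\beta e^{-2\beta/5}J\le e^{C_0(1+\Theta r)b}\mathcal O+e^{-b}\mathcal E .$$
Use (2.2) between $t$ and $\tau$, with $d=(|z|-1/2)_+$ and $a\to0$. For $|z|\ge1$ we have $d^2/(4\tau)\ge b+2bz^2$. Hence, by (2.9),
$$\|u(\tau)\|_{|z|\le1/2}\le\|u(t)\|_{|z|<1}+e^{-b}\mathcal E ,$$
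which completes the proof. ∎

### 2.4. Proof of iii) ⇒ ii) in th. 1.4.

Choose $r\ge R(0)$ such that $E=\Omega\cap\{|z|<r\}$ has positive measure, and take $\Theta$ from lem. 2.2 i). For $\ell\ge\ell_*:=\max\{1,100r,\Theta r\}$, put
$$\rho=R(\ell/4),\qquad b=\ell/\rho,\qquad\tau=\ell\rho .$$
By (a), lem. 2.4 applies at $z_0=0$ and bounds $u(\tau)$ on $|z|\le\ell/2$.

The remaining part of $u(\tau)$ is dissipated. Indeed, the weight
$$\psi=-\min\{(|z|-\ell/4)_+/\rho,\ (\tau-t)/\rho^2\}$$
satisfies $\psi_t+|\nabla\psi|^2\le\rho^{-2}\mathbf 1_{|z|>\ell/4}\le R^{-2}$ on $[0,\tau]$. So (2.1) gives $\|e^{\tau\Delta}f\|\le e^{-b/4}\|f\|$ for $f$ supported in $|z|\ge\ell/2$. Since $b\ge100$, the two bounds yield
$$\|u(2\tau)\|\le e^{2C_0b}\|u\|_{(0,2\tau)\times\Omega}+e^{-b/5}\|u(0)\|.$$
Let $\gamma=2C_0+1$ and iterate $q=\lceil5\gamma\rceil$ times. For all $t\ge0$,
$$\|u(t+2q\tau)\|\le2e^{(\gamma-1)b}\|u\|_{(t,t+2q\tau)\times\Omega}+e^{-\gamma b}\|u(t)\|.\tag{2.11}$$

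The function $\ell\mapsto b$ is continuous and increases to infinity. For large $j$, let $\ell_j,\rho_j,\tau_j$ correspond to $b=2^j$. Consider the triangle with vertices $(0,0)$, $(\ell_j,\rho_j)$ and $(\ell_j,\rho_j/2)$. It has area $\tau_j/4$ and lies under the graph of $\ell\mapsto R(\ell/4)$. It also lies between the rays of slopes $2^{-j-1}$ and $2^{-j}$, so these triangles do not overlap. Therefore
$$\sum_j\tau_j\le16\int_0^\infty R<\infty .$$

We finish with a telescoping sum, as in [M2]. Let $t_j=2q\sum_{i\ge j}\tau_i$ and $X_j=e^{-\gamma2^j}\|u(t_j)\|$. By (2.11),
$$X_j-X_{j+1}\le2e^{-2^j}\|u\|_{(0,t_j)\times\Omega}.$$
Since $X_j\to0$, summation gives, for all large $j$,
$$C_{t_j,\Omega}\le\exp(\gamma2^j).\tag{2.12}$$
As $t_j\to0$, this proves ii). ∎

### 2.5. Proof of the upper bound on $T_\Omega$ in th. 1.3.

Let $L>L_\Omega$ and $\kappa'>\kappa$, and put $\eta=4\kappa'L$. We show that $T_\Omega\le CL$ if $\eta$ is below a dimensional constant. Letting $L$ decrease to $L_\Omega$ then gives the result.

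*Step 1: covering the rod.* For $i\in\mathbb Z$ with $|i|$ large, put $\ell_i=4L/R(i)$ and $m_i=2L/R(i)^2$. Then $\ell_i\le2\eta|i|$, so $1/R$ is $\kappa'$-Lipschitz on $|z-i|\le8\ell_i$. On this interval,
$$\tfrac34R(i)\le R\le\tfrac43R(i),\qquad|R'|\le2\kappa'R(i)^2=\frac\eta{m_i}=\frac{2\eta R(i)}{\ell_i}.$$
The interval $|z-i|<\ell_i/4$ has length $m_iR(i)$. By (1.4) and the pigeonhole principle, it contains a point $z_i$ such that, with $r_i=R(z_i)$ and $E_i=\Omega\cap\{|z-z_i|<r_i\}$,
$$|E_i|\ge\frac{e^{-m_i/2}}{m_i+1}\ge e^{-m_i}r_i^n .$$
Lemma 2.2 ii) gives (2.5) with $\Theta_i=Cm_i$, so that $\Theta_ir_i/\ell_i\le C$. The star-shapedness required in lem. 2.4 follows from (b) with $\rho=6\ell_i$.

Fix $i_0$ such that all this holds, together with $\ell_i\ge\max\{4,100r_i\}$, for $|i|\ge i_0$. For $|i|<i_0$, take instead $z_i=0$, $r_i=r$, $E_i=E$ and $\ell_i=\max\{\ell_*,2i_0\}$, with $r$, $E$, $\ell_*$ chosen as at the start of sect. 2.4.

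Now lem. 2.4 applies for every $i\in\mathbb Z$, with $C_0(1+\Theta_ir_i/\ell_i)\le C_1=C_1(n)$. Moreover
$$|z_i-i|+1\le\ell_i/2,\qquad E_i\subset\{|z-i|\le\ell_i\}.$$

*Step 2: a weighted observability inequality.* Let $\Lambda(z)=\max\{\Lambda_*,4L/R(z)\}$. For a large constant $\Lambda_*$, the function $\Lambda$ is $\eta$-Lipschitz on $\mathbb R$, and for all $i$,
$$\Lambda(i)\ge\ell_i,\qquad\Lambda(i)^2/L\ge\ell_i/r_i .$$
Put $a=C_1+2$ and let $\delta=\delta(n)$ be small. For $0<t\le L$, set
$$\tau=\delta t,\qquad t'=t-\tau,\qquad b_i=\Lambda(i)^2/\tau,\qquad w_t=\exp\Big(-\frac{a\Lambda^2}{\delta t}\Big).$$
We have $\Lambda(z)\ge(1-\eta)\Lambda(i)$ for $|z-i|\le1$. For all $z$ we have $\Lambda(z)\le(1+\eta/2)\Lambda(i)+\eta|z-z_i|$, hence
$$\Lambda(z)^2\le(1+3\eta)\Lambda(i)^2+2\eta(z-z_i)^2 .$$
If $\delta$ and $\eta$ are small in terms of $a$, it follows that
$$w_t\le e^{-(a-1/4)b_i}\ \text{ for }|z-i|\le1,\qquad w_{t'}\ge e^{-(a+1/4)b_i-(z-z_i)^2/(10\tau)}\ \text{ for all }z .$$
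Lemma 2.4 on the time interval $[t',t]$, with $b=b_i$, therefore gives
$$\|w_tu(t)\|_{|z-i|\le1}\le e^{-b_i}\|u\|_{(0,L)\times E_i}+2e^{-b_i/2}\big\|e^{-(z-z_i)^2/(10\tau)}w_{t'}u(t')\big\|.$$

Let $G_i(z)=e^{-(z-i)^2/(20L)}$. Then $e^{-b_i}\le G_i$ on $E_i$. Since $b_i/4\ge(z_i-i)^2/\tau$ and $b_i\ge\Lambda_*^2/L$, we also have
$$e^{-b_i/2-(z-z_i)^2/(10\tau)}\le e^{-\Lambda_*^2/(4L)}G_i(z).$$
Finally $\sum_iG_i^2\le C_L^2$, where $C_L$ depends only on $L$. Taking the $\ell^2$ norm in $i$ yields
$$\|w_tu(t)\|\le C_L\|u\|_{(0,L)\times\Omega}+2C_Le^{-\Lambda_*^2/(4L)}\|w_{t'}u(t')\|.$$
Fix $\Lambda_*$ so large that the last coefficient is at most $1/2$. The supremum of $\|w_tu(t)\|$ over $0<t\le L$ is finite, so the last term can be absorbed. With $A=a/\delta$, we get
$$\|e^{-A\Lambda^2/L}u(L)\|\le2C_L\|u\|_{(0,L)\times\Omega}.\tag{2.13}$$

*Step 3: removing the weight.* For $0\le t\le16AL$, let
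$$\psi=-\frac AL\Big(1-\frac t{16AL}\Big)(\Lambda^2-\Lambda_*^2).$$
Then $\psi_t\le R^{-2}$, and $|\nabla\psi|\le8A\eta/R\le1/R$ for small $\eta$. Applying (2.1) to $u(L+\cdot)$ gives
$$\|u(L+16AL)\|\le e^{A\Lambda_*^2/L}\,\|e^{-A\Lambda^2/L}u(L)\|.$$
Together with (2.13), this proves (1.2) in time $(1+16A)L$, where $A$ depends only on $n$. ∎

## 3. Necessary conditions.

In this section we prove th. 1.5 and the remaining parts of the other theorems. As in [M1], we test (1.2) on positive solutions which start far from $\Omega$. Section 3.1 is a variant of Miller's argument. The new step, in sect. 3.2, is to compare the observed quantity with the ground state instead of a Gaussian.

### 3.1. Gaussian estimates and the lower bound on $T_\Omega$ in th. 1.3.

Assume (1.2) on a shrinking rod. Let $\mu_n>1$ be the first Dirichlet eigenvalue of the unit ball. Take $y>0$ large; the case $y<0$ is symmetric. Put $r=R(y)\le1$. The ball $B$ with center $(0,y-r)$ and radius $r$ lies in $M$. Let $f$ be its normalized ground state and let $u(t)=e^{(T+t)\Delta}f$.

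By the spectral theorem and Jensen's inequality, $\|u(T)\|\ge(e^{2T\Delta}f,f)\ge e^{-2T\mu_n/r^2}$. On the other hand, $u(t,x)^2\le\int_BK(T+t,x,\xi)^2d\xi$, and $K$ is at most the heat kernel of $\mathbb R^n$. So (1.2) implies
$$e^{-4T\mu_n/R(y)^2}\le C\,C_{T,\Omega}^2\,T^{1-n}\int_\Omega\exp\Big(-\frac{(|z-y|-2)_+^2}{4T}\Big)dx.\tag{3.1}$$
Take $L=5\mu_nT$. For large $|y|$, the region $|z-y|\ge L/r$ contributes at most $e^{-L^2/(5Tr^2)}$ to the integral, which is negligible compared with the left side. The rest contributes at most $|\Omega\cap\{|z-y|<L/r\}|$. Hence (1.4) holds, and $L_\Omega\le5\mu_nT_\Omega$. This completes the proof of th. 1.3. ∎

If $\kappa<\infty$, then $d_\partial((0,y))\ge R(y)/2$ for large $|y|$. Splitting the integral in (1.3) in the same way shows that (1.3) implies $L_\Omega\le C\bar T$. This proves the first claim of rk. 1.6.

### 3.2. Proof of th. 1.5.

We prove a slightly more flexible statement.

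**Lemma 3.1.** *Let $M$ be open and connected, let $|\Omega|<\infty$, and assume (1.2). Let $Q\subset M$ be compact and let $F\subset M$ satisfy*
$$\sup_{x\in\Omega}K(t,x,y)\le\sup_{x\in Q}K(t,x,y)\qquad(t>0,\ y\in F).$$
*Then $-\Delta$ has discrete spectrum. For $\bar T>T$ and $x_0\in M$, there are $C,c,t_1>0$ such that, for all $y\in F$,*
$$\|K(\bar T,\cdot,y)\|\le Ce_1(y),\qquad K(t_1,x_0,y)\ge c\,e_1(y).\tag{3.2}$$

*Proof.* Constants here may depend on everything except $y$. Put $\delta=\bar T-T$ and apply (1.2) to $u_0=K(\delta,\cdot,y)$:
$$\|K(\bar T,\cdot,y)\|^2\le C\int_\delta^{\bar T}\!\!\int_\Omega K(t,x,y)^2\,dx\,dt.\tag{3.3}$$
The integral of the right side over $y\in M$ is $C\int_\delta^{\bar T}\int_\Omega K(2t,x,x)\,dx\,dt<\infty$. So $e^{\bar T\Delta}$ is Hilbert–Schmidt and the spectrum is discrete. Since $M$ is connected, the first two eigenvalues satisfy $\lambda_1<\lambda_2$, and the normalized ground state $e_1$ is positive.

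Fix a closed ball $B\subset M$. For $x\in Q$ and $\delta\le t\le\bar T$, the interior parabolic Harnack inequality gives
$$K(t,x,y)\le C\inf_BK(\bar T+1,\cdot,y)\le C'\int_MK(\bar T+1,\xi,y)e_1(\xi)\,d\xi\le C'e_1(y).$$
With (3.3), this proves the first bound in (3.2).

The second bound follows by the argument of [DS]. Expand $K(t+\bar T,x_0,y)=(K(t,x_0,\cdot),K(\bar T,\cdot,y))$ in eigenfunctions. The first bound gives, for $t\ge1$ and $y\in F$,
$$\big|K(t+\bar T,x_0,y)-e^{-\lambda_1(t+\bar T)}e_1(x_0)e_1(y)\big|\le Ce^{-\lambda_2t}e_1(y).$$
It remains to take $t$ large. ∎

Theorem 1.5 follows by taking $Q=\overline\Omega$ and $F=M$, since $K(2\bar T,x,y)\le\|K(\bar T,\cdot,x)\|\,\|K(\bar T,\cdot,y)\|$. ∎

### 3.3. End of the proof of th. 1.4.

The implication ii) ⇒ i) is trivial. To prove i) ⇒ iii), assume that (1.2) holds with $\Omega\subset\{|z|\le Z\}$, and suppose that $\int_0^\infty R=\infty$.

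Since $\Omega$ may touch $\partial M$, we first need a reflection inequality. For $x=(x',z)$ and $y=(y',z_y)$ in $M$,
$$K(t,x,y)\le K(t,(0,z),y)\qquad\text{if }|y'|<|x'|/2.\tag{3.4}$$
Let $\xi\mapsto\xi^*$ be the reflection which exchanges $x$ and $(0,z)$. It maps the cap $M\cap\{\xi'\cdot x'>|x'|^2/2\}$ into $M$, and $y$ is at positive distance from this cap. The function $K(t,\xi,y)-K(t,\xi^*,y)$ solves the heat equation in the cap. Its upper limit is non-positive at infinity and on the parabolic boundary; note that every point of $\partial M$ is regular, having an exterior cone by monotonicity. The maximum principle gives (3.4).

By (3.4), lem. 3.1 applies with $x_0=0$ and
$$Q=\{|x'|\le R(Z)/2,\ |z|\le Z\},\qquad F=M\cap\{R(z)<R(Z)/4\}.$$
Let $G=\int_0^\infty K\,dt$ be the Green function. For large $Y$, put $h=G(\cdot,(0,Y))+G(\cdot,(0,-Y))$. All constants below are independent of $Y$. By (3.2) and the semigroup property,
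$$\int_Fe_1h\le C\int_MK(t_1,0,x)h(x)\,dx\le C\,h(0).\tag{3.5}$$

We now bound the same integral from below. Both $h$ and $e_1$ are even in $z$. By (3.4), both attain their maximum over each cross-section on the axis; for $e_1$, take $y=0$ and let $t\to\infty$.

Consider an interval $|z-a|<2\rho$, with $a$ large and $a+2\rho<Y$, on which $\rho<R\le2\rho$. Let $\chi(z)\ge0$ equal $1$ for $|z|\le a-\rho/2$ and $0$ for $|z|\ge a+\rho/2$, with $|\chi'|\le2/\rho$. Test the equation of $e_1$ against $\chi h$, and that of $h$ against $\chi e_1$. With Caccioppoli's inequality, this gives
$$\lambda_1\int\chi e_1h=\int\nabla\chi\cdot(h\nabla e_1-e_1\nabla h)\le C\rho^{-2}\|e_1\|_{|z-a|<\rho}\,\|h\|_{|z-a|<\rho}.$$
The left side is at least $c\,h(0)$, by the mean value property on a fixed ball about $0$. On the right, bound each function by its values on the axis, and apply Harnack's inequality in the cylinder $\{|x'|<\rho,\ |z-a|<2\rho\}$. We obtain
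$$\int_{B((0,a),\rho/2)}e_1h\ \ge\ c\,\rho^2h(0),\tag{3.6}$$
with $c$ independent of $a$ and $\rho$.

Let $\rho_j=2^{-j}$ and $I_j=\{z>0:\rho_j<R(z)\le2\rho_j\}$. The interval $I_j$ contains at least $|I_j|/(4\rho_j)-1$ disjoint open intervals of length $4\rho_j$. The sum of $\rho^2$ over all these intervals, for large $j$, is at least
$$\sum_j\big(\rho_j|I_j|/4-\rho_j^2\big)=\infty,$$
because $\int R=\infty$. Choose finitely many of them with $\sum\rho^2$ as large as we please, and then choose $Y$ beyond them. The corresponding balls are disjoint and lie in $F$, so adding (3.6) contradicts (3.5). ∎

### 3.4. Proof of th. 1.1 and two more examples.

For $R=(1+|z|)^{-\alpha}$, the integral $\int R$ is finite exactly when $\alpha>1$. Also $\kappa=0$ if $\alpha<1$, and $\kappa=1$ if $\alpha=1$. So ii) and the first claim of i) follow from th. 1.3 and th. 1.4.

In iii), for each fixed $L$, the left side of (1.4) equals $\exp(-(n-1+o(1))|y|^p)$. Hence $L_\Omega$ is $0$, $n-1$ or $\infty$ according as $p<2\alpha$, $p=2\alpha$ or $p>2\alpha$. Theorem 1.3 i) gives the claim.

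It remains to estimate the cost in i). In sect. 2.4, $\ell_j$ is comparable to $2^{j/(\alpha+1)}$, so $t_j$ is comparable to $2^{-j(\alpha-1)/(\alpha+1)}$. The upper bound is (2.12) for the first $j$ with $t_j\le T$. For bounded $\Omega$ and large $y$, (3.1) gives
$$\log C_{T,\Omega}\ge c\,y^2/T-CTy^{2\alpha}-C|\log T|$$
for small $T$. The choice $y=\varepsilon T^{-1/(\alpha-1)}$, with $\varepsilon$ small, gives the lower bound. ∎

**Remark 3.2.** The restriction on $\kappa L_\Omega$ in th. 1.3 cannot be dropped. Let $\Omega$ be a small ball about $0$. For $R=1/(1+|z|)$ we have $\kappa=L_\Omega=1$, while $T_\Omega=\infty$ by th. 1.4.

For $R=1/((2+|z|)\log(2+|z|))$ we even have $L_\Omega=0$. Miller's condition (1.3) then holds for every $\bar T$, because $d(y,\Omega)\le C(1+|z_y|)$ and $d_\partial(y)\le R(z_y)=o(1/|z_y|)$. Yet $T_\Omega=\infty$ again by th. 1.4. Thus the comparison with the ground state detects obstructions which (1.3) misses.
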